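\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage[round,authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\allowdisplaybreaks

\title{The optimal Novikov condition for matrix-valued stochastic exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which exponential moment of the quadratic variation makes the stochastic exponential of a continuous, matrix-valued local martingale a true martingale, or bounded in $L^p$. For every irreducible class of coefficient matrices, the optimal constant is given by a variational formula in terms of a moment Lyapunov exponent. For arbitrary matrices, and already for complex numbers, Novikov's constant $1/2$ has to be replaced by $1$, and the resulting condition admits no correction of lower order. A Banach space has a finite Novikov constant if and only if it has an equivalent $2$-smooth norm. The constant of $\ell^r$, $2\le r<\infty$, is $r/2$.
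\end{abstract}

\section{Introduction}

Let $M$ be a continuous local martingale with values in the real $n\times n$ matrices and $M_0=0$. Its stochastic exponential $S=\CE(M)$ is the solution of
\[
\dd S=(\dd M)\,S,\qquad S_0=I .
\]
Write $\langle M\rangle:=\sum_{i,j}\langle M^{ij}\rangle$. For $n=1$, \citet{Novikov} proved that $S$ is a uniformly integrable martingale if $\E[\exp(\langle M\rangle_\infty/2)]<\infty$, and that $1/2$ cannot be lowered. We ask for the optimal condition of this form when $n\ge2$.

The answer depends on which matrices may occur as increments of $M$. We therefore fix a nonempty compact set $\CA$ of $n\times n$ matrices. An \emph{$\CA$-system} consists of finitely many pairwise orthogonal, real, continuous local martingales $N^1,\dots,N^d$ starting in zero, and predictable $\CA$-valued processes $A^1,\dots,A^d$. The number $d$ and the filtered probability space are arbitrary. With each system we associate
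\[
M:=\sum_{k=1}^d\int_0^\cdot A^k_t\,\dd N^k_t,\qquad V:=\sum_{k=1}^d\langle N^k\rangle,\qquad S:=\CE(M).
\]
The matrices $S_t$ are invertible. If $V_\infty<\infty$, then the limit $S_\infty$ exists and is invertible, too. We call $\CA$ \emph{irreducible} if $\{0\}$ and $\R^n$ are the only subspaces that are invariant under all of its elements.

Let $|\cdot|$ denote the Euclidean norm and $\|\cdot\|$ the corresponding operator norm. For $q\ge1$ and $t>0$, let $m_q(t)$ be the supremum of $\E[\|S_\infty\|^q]$ over all $\CA$-systems with $V_\infty\le t$. The \emph{moment Lyapunov exponent} of $\CA$ is
\[
\Lambda(q):=\limsup_{t\uparrow\infty}\frac1t\log m_q(t).
\]
It is finite by Lemma~\ref{L Ito} below, and $\Lambda(q)/q$ is nondecreasing by Jensen's inequality. Our main result, proved in Section~\ref{S proof}, is the following.

\begin{thm}[Optimal Novikov constants]\label{T main}
Let $n\ge2$, let $\CA$ be irreducible, fix $p\in[1,\infty)$, and set
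\begin{align}\label{E formula}
c_p(\CA):=\inf_{q>p}\frac{p\,\Lambda(q)}{q-p}.
\end{align}
\begin{enumerate}
\item[(i)] If $c>c_p(\CA)$, then every $\CA$-system with $\E[e^{cV_\infty}]<\infty$ satisfies $\E[\sup_t\|S_t\|^p]<\infty$. In particular, $S$ is a uniformly integrable martingale.
\item[(ii)] If $0<c<c_p(\CA)$, then there is an $\CA$-system with $\E[e^{cV_\infty}]<\infty$ and $\E[\|S_\infty\|^p]=\infty$.
\end{enumerate}
\end{thm}

Thus $c_1(\CA)$ is the optimal constant for uniform integrability. For $p=1$, a deterministic time change turns the example in (ii) into a strict local martingale on $[0,1]$. The formula can be evaluated in the cases of most interest. For a complex local martingale we write $\langle M\rangle:=\langle\operatorname{Re}M\rangle+\langle\operatorname{Im}M\rangle$.

\begin{cor}[Arbitrary matrices and complex numbers]\label{C full}
Consider either all continuous local martingales $M$ with values in the $n\times n$ matrices, for a fixed $n\ge2$, or all continuous complex local martingales. The infimum of those $c$ for which $\E[e^{c\langle M\rangle_\infty}]<\infty$ implies that $\CE(M)$ is a martingale bounded in $L^p$ equals
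\[
\frac{p}{2-p}\quad\text{if }1\le p\le\frac43,\qquad\qquad
\frac p2\left(\sqrt p+\sqrt{p-1}\right)^2\quad\text{if }p\ge\frac43 .
\]
In particular, the optimal constant for uniform integrability is $1$.
\end{cor}

\begin{proof}
Let $\CA$ be the unit ball of the Hilbert--Schmidt norm, or the unit disc acting on $\C=\R^2$ by multiplication. Both sets are irreducible, and every $\CA$-system has $\langle M\rangle\le V$. Conversely, given $M$, choose a predictable orthonormal eigenbasis $(A^k)$ of the density of its covariation matrix with respect to $\langle M\rangle$, and set $N^k:=\int\langle A^k,\dd M\rangle$. This represents $M$ as an $\CA$-system with $V=\langle M\rangle$. Hence the optimal constant is $c_p(\CA)$.

For a unit vector $x$, the vectors $Ax$ with $A\in\CA$ fill the Euclidean unit ball. Lemma~\ref{L Ito} therefore gives $\Lambda(q)=\frac q2\max\{1,q-1\}$. The function $q/(q-p)$ is decreasing, and $q(q-1)/(q-p)$ is convex with its infimum at $q_p:=p+\sqrt{p(p-1)}$. So the infimum in \eqref{E formula} is attained at $q=\max\{2,q_p\}$. Finally, $q_p\le2$ exactly if $p\le4/3$.
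\end{proof}

The second expression in Corollary~\ref{C full} is the optimal constant for $n=1$, for every $p\ge1$. The passage to matrices therefore costs nothing if $p\ge4/3$, and it has a price for every $p<4/3$.

Section~\ref{S further} adds three results. First, the condition $\E[e^{\langle M\rangle_\infty}]<\infty$ is sufficient for uniform integrability, but it is no longer sufficient if the integrand is multiplied by any function of $\langle M\rangle_\infty$ that tends to zero (Theorem~\ref{T critical}). In dimension one, by contrast, a factor such as $\exp(-\sqrt{\langle M\rangle_\infty})$ may be inserted. Second, the scalar criteria remain valid for matrices if $S_\infty$ is known to be integrable (Proposition~\ref{P integrable}). Third, we characterize the Banach spaces that admit a Novikov condition (Theorem~\ref{T Banach}).

Part (i) of Theorem~\ref{T main} follows from H\"older's inequality, as in the classical scalar arguments. The substance of the theorem is part (ii), which says that this argument loses nothing for any irreducible class. Irreducibility cannot be dropped; see Example~\ref{Ex reducible}.

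\subsection*{Review of earlier work}

For $n=1$ the question goes back to \citet{Girsanov} and was answered by \citet{Novikov}. The refinements by corrections of lower order are discussed in \citet{ChernyShiryaev} and \citet{Ruf}; the latter derives them from the measure of \citet{Follmer}. The optimal scalar constant for $L^p$ can be found in \citet{GM}. \citet{Kazamaki} gives an account of this theory, including the fact that the exponential of a real BMO martingale is uniformly integrable. For real local martingales with jumps, a criterion with constant $1$ is due to \citet{ProtterShimbo}, and \citet{Sokol} proves the optimality of such constants.

For $n\ge2$, \citet{Emery} observed that the BMO criterion fails. His example is $M=iB^\tau$, where $\tau$ is the exit time of a Brownian motion $B$ from $(-\pi/2,\pi/2)$. It satisfies $\E[e^{c\langle M\rangle_\infty}]<\infty$ only for $c<1/2$, so it leaves open whether Novikov's theorem survives with its original constant.

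Matrix exponentials have since been studied in connection with systems of backward stochastic differential equations. \citet{DelbaenTang} obtain $L^p$ estimates under smallness and sliceability conditions in BMO. For a real $M$, they also bound the spectral radius of the operator $X\mapsto\int X\,\dd M$ in terms of exponential moments of $\langle M\rangle$, which is close to the sufficiency part of Example~\ref{Ex Wald}. \citet{JacksonZitkovic} and \citet{Jackson} give counterexamples to reverse H\"older inequalities, and prove such inequalities under structural assumptions such as triangularity. We are not aware of an earlier determination of the optimal constant for general matrices or complex numbers, or of a general formula for it.

Moment Lyapunov exponents of linear stochastic equations were studied by \citet{Arnold}. Our $\Lambda$ is a controlled version, in the way that the joint spectral radius of \citet{RotaStrang} is a controlled version of the spectral radius. Using irreducibility to pass from the norm of a product to its action on each vector is a standard device for random matrix products; see \citet{BougerolLacroix}.

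\section{A proof of the formula for the optimal constant}\label{S proof}

To prove optimality, we look for a system that can be repeated as long as a certain event occurs. The event must be rare enough for $V_\infty$ to have the required moment, and yet $S$ must grow on it in the mean. We show by a separation argument that the absence of such a system forces an upper bound on $\Lambda$.

\subsection{Moments of the exponential}

For $q\ge1$ and a unit vector $x$, define
\[
\varphi_q(A,x):=\frac q2\left(|Ax|^2+(q-2)\langle x,Ax\rangle^2\right)\ge0,
\qquad
\varphi_q(x):=\max_{A\in\CA}\varphi_q(A,x).
\]
If $Ax=\sigma x+y$ with $y\perp x$, then $\varphi_q(A,x)=\frac q2((q-1)\sigma^2+|y|^2)$.

\begin{lemma}[Bounds on $\Lambda$]\label{L Ito}
For every $q\ge1$,
\[
\min_{|x|=1}\varphi_q(x)\le\Lambda(q)\le\max_{|x|=1}\varphi_q(x).
\]
If $V_\infty$ is bounded, then $S$ is a martingale that is bounded in every $L^q$. If $n\ge2$ and $\CA$ is irreducible, then $\Lambda(q)>0$ for all $q\ge1$.
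\end{lemma}

\begin{proof}
Fix a unit vector $x$ and put $X:=Sx$, which never vanishes. By It\^o's formula,
\begin{align}\label{E Ito}
|X|^q-\sum_k\int_0^\cdot|X_t|^q\,\varphi_q\!\left(A^k_t,\frac{X_t}{|X_t|}\right)\dd\langle N^k\rangle_t
\end{align}
is a local martingale. With $\lambda:=\max\varphi_q$, the process $|X|^qe^{-\lambda V}$ is thus a supermartingale. Applying this to the vectors of a basis yields the upper bound and the second assertion.

For the lower bound, let $B$ be a Brownian motion. By \eqref{E Ito} and the moment bounds just obtained,
\[
\E\left[|\CE(AB)_h\,x|^q\right]=1+h\,\varphi_q(A,x)+o(h)\qquad\text{as }h\downarrow0,
\]
uniformly in $A\in\CA$ and $|x|=1$. Consider the system driven by $B$ whose coefficient on $(jh,(j+1)h]$ is a Borel maximizer of $\varphi_q(\cdot,X_{jh}/|X_{jh}|)$. It shows that $m_q(jh)\ge(1+h\min\varphi_q+o(h))^j$. Now let $j\uparrow\infty$ and then $h\downarrow0$.

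If $n\ge2$ and $\CA$ is irreducible, then its elements have no common real eigenvector. Hence the continuous function $\varphi_q$ is positive on the unit sphere.
\end{proof}

\subsection{Concatenation and irreducibility}

Systems with bounded $V_\infty$ can be run one after another. We compress each of them to a time interval of length one, give all of them the same number of drivers by adding zeros, and place them on consecutive intervals on the product of their probability spaces. The result is again an $\CA$-system. The terminal exponentials are independent and multiply, with later factors on the left, and the values $V_\infty$ add. We may also stop after any of the pieces, depending on the outcome so far.

\begin{lemma}[Reaching every direction]\label{L mixing}
Let $\CA$ be irreducible and $p\ge1$. There are $\delta>0$ and an $\CA$-system with $V_\infty\le1$ whose exponential $S^\circ$ satisfies
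\[
\E\left[|RS^\circ_\infty x|^p\right]\ge\delta\,\|R\|^p|x|^p
\]
for all $n\times n$ matrices $R$ and all $x\in\R^n$.
\end{lemma}

\begin{proof}
Choose $A_1,\dots,A_d\in\CA$ with the same linear span as $\CA$. Use them as constant coefficients, and let the drivers be independent Brownian motions stopped at time $1/d$.

Suppose that $x\ne0$ and $RS^\circ_\infty x=0$ almost surely. Then the martingale $RS^\circ x$ vanishes, and so does its quadratic variation. By continuity, $RA_kS^\circ_tx=0$ for all $k$ and all $t\le1/d$. Repeating the argument with $RA_k$ in place of $R$ and setting $t=0$, we obtain $RA_{k_1}\cdots A_{k_j}x=0$ for every finite word, including the empty one. These vectors span a nonzero invariant subspace, so $R=0$.

The left-hand side of the claimed inequality is thus positive on the compact set $\{\|R\|=|x|=1\}$. It is also continuous and homogeneous, and the lemma follows.
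\end{proof}

\subsection{Proof of Theorem~\ref{T main}}

\emph{Part (i).} Choose $q>p$ and $\lambda>\Lambda(q)$ such that $p\lambda<c(q-p)$. For $j\in\N$ let $\sigma_j:=\inf\{t:V_t\ge j\}$. Doob's inequality gives $\E[\sup_{t\le\sigma_j}\|S_t\|^q]\le Ce^{\lambda j}$, with $C$ independent of $j$. Since $\sigma_j=\infty$ on $\{j-1\le V_\infty<j\}$, H\"older's inequality yields
\[
\E\Big[\sup_t\|S_t\|^p\Big]\le\sum_{j\ge1}\left(Ce^{\lambda j}\right)^{p/q}\,\Prob(V_\infty\ge j-1)^{1-p/q}.
\]
The series converges because $\Prob(V_\infty\ge j-1)=O(e^{-cj})$.

\medskip
\emph{Part (ii).} A \emph{block} consists of an $\CA$-system, a number $T>0$ with $V_\infty\le T$, and an event $H\in\CF_\infty$ with $\Prob(H)>0$. Its \emph{gain} is
\[
g:=\min_{|x|=1}\E\left[|S_\infty x|^p\,\1_H\right],
\]
which is positive since $S_\infty$ is invertible. Its \emph{rates} are
\[
a:=-\frac1T\log\Prob(H),\qquad b:=\frac1T\log g .
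\]

\emph{Step 1: it suffices to find a block with $a>c$ and $b>0$.} Run independent copies of such a block, and stop after the first copy in which $H$ fails. Let $J$ be the number of copies used. Then $\Prob(J>j)=e^{-aTj}$ and $V_\infty\le JT$, so that $\E[e^{cV_\infty}]<\infty$. Since $a>0$, the event $H^c$ has positive probability. Hence the gain $g'$ computed with $H^c$ in place of $H$ is positive. By independence, the concatenated system satisfies
\[
\E\left[|S_\infty x|^p\,\1_{\{J=j+1\}}\right]\ge g'g^{j}
\]
for every unit vector $x$ and $j\ge0$. As $g>1$, summing over $j$ gives $\E[|S_\infty x|^p]=\infty$.

\emph{Step 2: separation.} Assume from now on that there is no such block. Then the set $\Sigma$ of all pairs of rates is disjoint from the open quadrant $O:=(c,\infty)\times(0,\infty)$.

If we concatenate finitely many blocks, add their values of $T$, and intersect their events, then the probabilities multiply and the gain is at least the product of the gains. So the new $a$ is the average of the old ones, weighted by the values of $T$, and the new $b$ is at least the corresponding average. By repeating blocks, we can approximate any prescribed weights. Since $O$ is open and stable under increasing $b$, the convex hull of $\Sigma$ is disjoint from $O$ as well. Consequently, there are $\alpha,\beta\ge0$, not both zero, such that
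\[
\alpha(a-c)+\beta b\le0\qquad\text{for all }(a,b)\in\Sigma .
\]
Intersecting $H$ with an independent event of probability $e^{-uT}$ changes the rates to $(a+u,b-u)$. Letting $u\uparrow\infty$ shows that $\alpha\le\beta$. With $\theta:=\alpha/\beta\in[0,1]$, every block therefore satisfies
\begin{align}\label{E separation}
g\le e^{\theta cT}\,\Prob(H)^\theta .
\end{align}

\emph{Step 3: a bound on $\Lambda$.} Take any $\CA$-system with $V_\infty\le t$ and any event $H$ of positive probability on its space. Run the system of Lemma~\ref{L mixing} before it. This gives a block with $T=t+1$ whose gain is at least $\delta\,\E[\|S_\infty\|^p\1_H]$. By \eqref{E separation},
\begin{align}\label{E weak}
\E\left[\|S_\infty\|^p\,\1_H\right]\le K_t\,\Prob(H)^\theta,\qquad K_t:=\delta^{-1}e^{\theta c(t+1)}.
\end{align}
The choice $H=\Omega$ yields $\Lambda(p)\le\theta c$. Hence $\theta>0$ by Lemma~\ref{L Ito}.

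Now choose $H=\{\|S_\infty\|>r\}$. If $\theta<1$, then \eqref{E weak} gives
\[
\Prob(\|S_\infty\|>r)\le\left(K_t/r^p\right)^{1/(1-\theta)}\qquad\text{for all }r>0 .
\]
If $\theta=1$, it gives $\|S_\infty\|^p\le K_t$ almost surely. Put $q_*:=p/(1-\theta)\in(p,\infty]$. In both cases, for each $q\in(p,q_*)$ we obtain $m_q(t)\le C_qK_t^{q/p}$ with $C_q$ independent of $t$. Thus $\Lambda(q)\le\theta cq/p$, and
\[
c_p(\CA)\le\lim_{q\uparrow q_*}\frac{\theta cq}{q-p}=c .
\]
This contradicts the hypothesis $c<c_p(\CA)$. \qed

\section{A closer study of the optimal conditions}\label{S further}

In Subsections~\ref{SS critical} and \ref{SS integrable}, $X$ denotes a continuous local martingale in $\R^n\setminus\{0\}$ with $|X_0|=1$, and
\[
U:=\int_0^\cdot\frac{\dd\langle X\rangle_t}{|X_t|^2},\qquad\text{where }\langle X\rangle:=\sum_i\langle X^i\rangle .
\]
If $X=\CE(M)x$ for a unit vector $x$, then $U\le\langle M\rangle$. Conversely, every such $X$ equals $\CE(M)X_0$ for $M:=\int|X|^{-2}(\dd X)X^\top$, and then $U=\langle M\rangle$. Subsection~\ref{SS Banach} replaces the Euclidean norm by a general one.

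\subsection{The critical constant}\label{SS critical}

The following theorem settles the case $c=1$, $p=1$ of Corollary~\ref{C full}.

\begin{thm}[No correction of lower order]\label{T critical}
Let $M$ be a continuous local martingale, either complex or with values in the $n\times n$ matrices, $n\ge2$.
\begin{enumerate}
\item[(i)] If $\E[e^{\langle M\rangle_\infty}]<\infty$, then $\CE(M)$ is a uniformly integrable martingale.
\item[(ii)] Let $\psi:[0,\infty)\to[0,1]$ be measurable with $\lim_{v\uparrow\infty}\psi(v)=0$. In each of these classes there is an $M$ with $\langle M\rangle_\infty<\infty$ and
\[
\E\left[e^{\langle M\rangle_\infty}\psi(\langle M\rangle_\infty)\right]<\infty
\]
for which $\CE(M)_\infty$ is not integrable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=\CE(M)x$ with $|x|=1$. By It\^o's formula, $|X|^2e^{-U}$ is a nonnegative local martingale. For every bounded stopping time $\tau$ and every event $H$, the Cauchy--Schwarz inequality gives
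\[
\E\left[|X_\tau|\1_H\right]^2\le\E\left[|X_\tau|^2e^{-U_\tau}\right]\E\left[e^{U_\infty}\1_H\right]\le\E\left[e^{\langle M\rangle_\infty}\1_H\right].
\]
Hence the family $\{X_\tau\}$ is uniformly integrable, which proves (i).

For (ii) it is enough to treat the complex case. Indeed, the complex exponential $X=\CE(M)$ has $U=\langle M\rangle$. We can regard it as a process in $\R^2\subset\R^n$ and use the representation given at the beginning of this section.

For $k\in\N$, choose $\ell_k\ge1$ such that $\psi\le4^{-k}$ on $[\ell_k,\infty)$, and set $s_k:=2\ell_k+2k\log2$. Let $B$ be a Brownian motion and let $K$ be an independent, $\CF_0$-measurable random variable with $\Prob(K=k)=2^{-k}$. Put $Y_t:=B_t-3t/2$ and define
\[
\tau:=\inf\{t:Y_t\notin(-1,\ell_K)\},\qquad H:=\{Y_\tau=\ell_K\},\qquad\rho:=\tau+s_K\1_H .
\]
The local martingale $M:=B^\tau+i(B^\rho-B^\tau)$ satisfies $\langle M\rangle_\infty=\rho$ and
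\[
|\CE(M)_\infty|=\exp\left(Y_\tau+\tau+\frac{\rho-\tau}2\right).
\]

Condition on $\{K=k\}$. Let $\Q$ be the measure on path space with local density
\[
\exp(2B_t-2t)=\exp(2Y_t+t).
\]
Under $\Q$, the process $Y$ is a Brownian motion with drift $1/2$. In particular, $\tau$ is finite under both measures, so that $\Q$ has density $\exp(2Y_\tau+\tau)$ on $\CF_\tau$. Moreover, $\Q(H)\ge1-e^{-1}$. It follows that
\[
\E\left[|\CE(M)_\infty|\1_H\,\middle|\,K=k\right]=e^{-\ell_k+s_k/2}\,\Q(H)\ge2^k\left(1-e^{-1}\right).
\]
Since $\rho\ge\ell_k$ on $H$, we also have
\[
\E\left[e^\rho\psi(\rho)\,\middle|\,K=k\right]=\E^\Q\left[e^{-2Y_\tau+\rho-\tau}\psi(\rho)\right]\le e^2+4^{-k}e^{-2\ell_k+s_k}=e^2+1 .
\]
Multiplying by $2^{-k}$ and summing over $k$ proves (ii).
\end{proof}

\subsection{Integrable terminal values}\label{SS integrable}

In the counterexamples above, the terminal value is not integrable. We now show that this is the only obstruction that is new in higher dimension. We use the following scalar result, which is Corollary~1 of \citet{Ruf} with $a=0$ and $\phi(t)=\sqrt t$. If $L$ is a real, continuous local martingale with $L_0=0$, and if $\E[\exp(\langle L\rangle_\tau/2-\sqrt{\langle L\rangle_\tau})]$ is bounded over all bounded stopping times $\tau$, then $\CE(L)$ is a uniformly integrable martingale.

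\begin{prop}[Reduction to the radial part]\label{P integrable}
Assume that $U_\infty<\infty$ and set $L:=\int|X|^{-2}\langle X,\dd X\rangle$. Then $X$ is a uniformly integrable martingale if and only if $\CE(L)$ is one and $X_\infty$ is integrable. In particular, if $\langle M\rangle_\infty<\infty$ and
\[
\E\left[\exp\left(\tfrac12\langle M\rangle_\infty-\sqrt{\langle M\rangle_\infty}\right)\right]<\infty,
\]
then $\CE(M)$ is a uniformly integrable martingale if and only if $\CE(M)_\infty$ is integrable.
\end{prop}

\begin{proof}
It\^o's formula gives $|X|=\CE(L)e^{D}$, where $D:=(U-\langle L\rangle)/2$ is nonnegative and nondecreasing. Since $\CE(L)\le|X|$, the two conditions are necessary. If they hold, then
\[
|X_\tau|=\E\left[\CE(L)_\infty\,\middle|\,\CF_\tau\right]e^{D_\tau}\le\E\left[|X_\infty|\,\middle|\,\CF_\tau\right]
\]
for all stopping times $\tau$, so they are also sufficient.

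For the last assertion take $X=\CE(M)x$, so that $\langle L\rangle\le\langle M\rangle$. The function $v/2-\sqrt v$ is nonpositive on $[0,1]$ and increasing on $[1,\infty)$. Hence the scalar criterion applies to $L$.
\end{proof}

\subsection{Novikov's condition in Banach spaces}\label{SS Banach}

In this subsection, $\|\cdot\|$ is the norm of a real Banach space $E$ of dimension at least two. For a subspace $F$ with $2\le\dim F<\infty$, let $\CA_F$ be the set of all linear contractions of $F$. It is irreducible, and we denote its moment Lyapunov exponent by $\Lambda_F$. By the Hahn--Banach theorem, $\{Ax:A\in\CA_F\}$ is the ball of radius $\|x\|$. Thus $\CA_F$-systems describe the local martingales
\[
\dd X=\sum_kH^k\,\dd N^k\qquad\text{with }\|H^k\|\le\|X\| .
\]
We define the \emph{Novikov constant} of $E$ as $c(E):=\sup_Fc_1(\CA_F)$.

A norm $\|\cdot\|_*$ is called \emph{$2$-smooth} if, for some constant $\kappa$ and all $x,h$,
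\begin{align}\label{E smooth}
\|x+h\|_*^2+\|x-h\|_*^2\le2\|x\|_*^2+2\kappa\|h\|_*^2 .
\end{align}
A \emph{dyadic martingale} is a finite sequence $f_k=\sum_{j\le k}\varepsilon_jd_j$, $k\le m$, where the $\varepsilon_j$ are independent symmetric signs and $d_j$ is an $E$-valued function of $\varepsilon_1,\dots,\varepsilon_{j-1}$. We write $s(f)^2:=\sum_j\|d_j\|^2$. We shall use the renorming theorem of \citet{Pisier75}; see also Chapter~10 of \citet{Pisier16}. It states that $E$ has an equivalent $2$-smooth norm if there is a constant $C$ such that $\E[\|f_m\|^2]\le C\,\E[s(f)^2]$ for all dyadic martingales.

\begin{thm}[Novikov constants of Banach spaces]\label{T Banach}
The constant $c(E)$ is finite if and only if $E$ has an equivalent $2$-smooth norm. For $2\le r<\infty$ we have $c(\ell^r)=r/2$.
\end{thm}

The constant in Lemma~\ref{L mixing} depends on the dimension. We need a substitute that does not.

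\begin{lemma}[A dimension-free restart]\label{L restart}
There is a universal constant $\eta>0$ such that
\[
\eta\,\E\left[\|S_\infty y\|\right]\le\exp\big((T+1)\Lambda_F(1)\big)
\]
for every $F$, every unit vector $y\in F$, and every $\CA_F$-system with $V_\infty\le T$.
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion and set
\[
4\eta:=\min_{|\gamma|\le1}\E\left|\int_0^1\CE(\gamma B)_t\,\dd B_t\right|>0 .
\]
Given $x\in F$, choose a functional $\ell$ of norm one with $\ell(x)\ge\|x\|/2$. A fixed finite set of functionals suffices for this, so the choice is measurable in $x$. The map $A:=\ell(\cdot)\,y$ belongs to $\CA_F$, and
\[
\CE(AB)_1\,x=x+\xi y,\qquad\xi:=\ell(x)\int_0^1\CE(\ell(y)B)_t\,\dd B_t .
\]
Here $\E[\xi]=0$ and $\E[|\xi|]\ge2\eta\|x\|$.

Next, run an independent copy of the given system. By Jensen's inequality and by the triangle inequality, respectively, $\E[\|S_\infty(x+\xi y)\|]$ is bounded from below by each of
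\[
\E[\|S_\infty x\|]\qquad\text{and}\qquad\E[|\xi|]\,\E[\|S_\infty y\|]-\E[\|S_\infty x\|].
\]
It is therefore at least their average, which is at least $\eta\|x\|\,\E[\|S_\infty y\|]$. The two stages together increase $V$ by at most $T+1$. Repeating them, each time from the current vector, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T Banach}]
We have $\Lambda_F(q)\ge q\Lambda_F(1)$. Since $I\in\CA_F$, we also have $\Lambda_F(q)\ge q(q-1)/2$. With $\beta:=2\Lambda_F(1)$, this gives
\begin{align}\label{E lower}
c_1(\CA_F)\ge\inf_{q>1}\frac{q\max\{\beta,q-1\}}{2(q-1)}=\frac12+\Lambda_F(1).
\end{align}

\emph{Smoothness implies $c(E)<\infty$.} Suppose that \eqref{E smooth} holds and $\|\cdot\|\le\|\cdot\|_*\le D\|\cdot\|$. On $F$, let $u$ be the convolution of $\|\cdot\|_*^2$ with a smooth, even, compactly supported probability density. Then $u\ge\|\cdot\|_*^2$ by convexity, and $u''(x)[h,h]\le2\kappa\|h\|_*^2$ by \eqref{E smooth}. Hence
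\[
\tfrac12u''(x)[Ax,Ax]\le\kappa D^2u(x)\qquad\text{for all }A\in\CA_F .
\]
By It\^o's formula, $u(Sx)e^{-\kappa D^2V}$ is a supermartingale. Thus $c_1(\CA_F)\le\Lambda_F(2)\le\kappa D^2$ for every $F$.

\emph{Finiteness of $c(E)$ implies smoothness.} By \eqref{E lower} and Lemma~\ref{L restart}, there is a constant $C$, independent of $F$, such that $\E[\|S_\infty y\|]\le C$ for all unit vectors $y\in F$ and all $\CA_F$-systems with $V_\infty\le4$.

Let $f$ be a dyadic martingale with $s(f)\le1$, and let $F$ contain the values of all $d_j$. Realize the signs as $\varepsilon_j=\operatorname{sign}(B_j-B_{j-1})$ for a Brownian motion $B$. Put $h_t:=d_j$ on $(j-1,j]$ and $h_t:=0$ for $t>m$, and let $G:=\int h\,\dd B$. Then
\[
\E[G_m\mid\varepsilon_1,\dots,\varepsilon_m]=\sqrt{2/\pi}\,f_m .
\]
Choose a unit vector $y\in F$ and a functional $\ell$ of norm one with $\ell(y)=1$. The process $X:=y+G-\ell(G)y$ satisfies $\ell(X)=1$. It therefore equals $Sy$ for the $\CA_F$-system
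\[
N:=2\int_0^\cdot\|h_t\|\,\dd B_t,\qquad A_t:=\ell(\cdot)\,\frac{h_t-\ell(h_t)y}{2\|h_t\|},
\]
where $A_t:=0$ if $h_t=0$. This system has $V_\infty\le4$. Since $\E[|\ell(G_m)|]\le1$, we obtain $\E[\|G_m\|]\le C+2$, and hence $\E[\|f_m\|]\le\sqrt{\pi/2}\,(C+2)$. Lemma~\ref{L good} in the Appendix and Pisier's theorem now provide an equivalent $2$-smooth norm.

\emph{The space $\ell^r$.} The function $u(x):=\|x\|^r$ is twice continuously differentiable on every $F\subset\ell^r$. By H\"older's inequality,
\[
\tfrac12u''(x)[h,h]=\frac{r(r-1)}2\sum_i|x_i|^{r-2}h_i^2\le\frac{r(r-1)}2\|x\|^{r-2}\|h\|^2 .
\]
As above, $\Lambda_F(r)\le r(r-1)/2$. Taking $q=r$ in \eqref{E formula} gives $c(\ell^r)\le r/2$.

For the reverse inequality, let $F_d$ be spanned by $2^d$ coordinate vectors, which we index by $e\in\{-1,1\}^d$. Let $A^k$ be the diagonal matrix with entries $e_k$, and let $N^1,\dots,N^d$ be independent Brownian motions stopped at time $T/d$. Then $V_\infty=T$, and $S_\infty$ is diagonal with entries $\exp(\sum_ke_kN^k_\infty-T/2)$. For the unit vector $y$ with equal coordinates,
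\[
\|S_\infty y\|^r=e^{-rT/2}\prod_{k=1}^d\cosh\left(rN^k_\infty\right)\longrightarrow e^{r(r-1)T/2}
\]
in probability as $d\uparrow\infty$, because $\sum_k(N^k_\infty)^2\to T$ and $\sum_k(N^k_\infty)^4\to0$. Fatou's lemma and Lemma~\ref{L restart} give
\[
\liminf_{d\uparrow\infty}\Lambda_{F_d}(1)\ge\frac{(r-1)T/2+\log\eta}{T+1}.
\]
Letting $T\uparrow\infty$ and using \eqref{E lower}, we conclude that $c(\ell^r)\ge r/2$.
\end{proof}

\section{Examples}

Lemma~\ref{L Ito} determines $\Lambda$ whenever $\varphi_q$ is constant on the unit sphere. This is the case in the first two examples.

\begin{ex}[Symmetric and antisymmetric matrices]
Let $n\ge2$ and let $\CA$ be the Hilbert--Schmidt unit ball of the symmetric matrices, which is irreducible. The decompositions $Ax=\sigma x+y$ that occur for a unit vector $x$ are those with $\sigma^2+2|y|^2\le1$. Hence
\[
\Lambda(q)=\frac q2\max\left\{\frac12,\,q-1\right\}\qquad\text{and}\qquad c_1(\CA)=\frac34 .
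\]
For antisymmetric matrices we have $\sigma=0$ and $2|y|^2\le1$, so that $\Lambda(q)=q/4$ and $c_p(\CA)=p/4$. As in the proof of Corollary~\ref{C full}, these are the optimal constants in terms of $\langle M\rangle$, for symmetric and antisymmetric $M$ respectively. In particular, Novikov's theorem with constant $1/2$ fails for symmetric $2\times2$ matrices. \qed
\end{ex}

\begin{ex}[Wald's identity with a complex parameter]\label{Ex Wald}
Let $\CA=\{z\}$, where $z=\alpha+i\beta$ and $\beta\ne0$. The $\CA$-systems are given by $M=zN$ and $V=\langle N\rangle$, for real local martingales $N$. We have $\Lambda(q)=\frac q2((q-1)\alpha^2+\beta^2)$, and therefore
\[
c_1(\CA)=\inf_{q>1}\frac12\left(q\alpha^2+\frac{q\beta^2}{q-1}\right)=\frac{(|\alpha|+|\beta|)^2}2 .
\]
Suppose that $N$ satisfies the classical condition $\E[\exp(\langle N\rangle_\infty/2)]<\infty$. Then $\E[\CE(zN)_\infty]=1$ whenever $|\alpha|+|\beta|<1$. For every non-real $z$ with $|\alpha|+|\beta|>1$, there is such an $N$ for which $\CE(zN)_\infty$ is not integrable. The set of admissible parameters is thus a square, up to its boundary. \qed
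\end{ex}

\begin{ex}[A reducible class]\label{Ex reducible}
Let $\CA$ consist of the single map $(x,w)\mapsto(x,iw)$ on $\R\times\C$. Then $S$ has the diagonal blocks $\CE(N)$ and $\CE(iN)$, and $|\CE(iN)|=\exp(\langle N\rangle/2)$. The constant $1/2$ is therefore sufficient for uniform integrability. However, $\Lambda(q)=\frac q2\max\{1,q-1\}$, and the right-hand side of \eqref{E formula} equals $1$ for $p=1$.

In general, part (i) of Theorem~\ref{T main} holds for every $\CA$, since its proof does not use irreducibility. If $\R^n$ is a direct sum of irreducible invariant subspaces, then $S$ is block diagonal and the optimal constant is the largest of the constants of the blocks. This covers every class that is closed under transposition. We do not determine the optimal constant for classes having an invariant subspace without an invariant complement. \qed
\end{ex}

\appendix
\section{An extrapolation lemma}

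For completeness, we include the step from bounded to square integrable square functions. The argument is the good-$\lambda$ method of \citet{BurkholderGundy}.

\begin{lemma}[From $L^\infty$ to $L^2$]\label{L good}
Suppose that $\E[\|f_m\|]\le C$ for all dyadic martingales in $E$ with $s(f)\le1$, where $C\ge1$. Then $\E[\|f_m\|^2]\le18^3C^2\,\E[s(f)^2]$ for all dyadic martingales in $E$.
\end{lemma}

\begin{proof}
Set $\delta:=1/(18C)$, $f^*:=\max_k\|f_k\|$, and $s_k^2:=\sum_{j\le k}\|d_j\|^2$. For $\lambda>0$ let $\mu:=\inf\{k:\|f_k\|>\lambda\}$ and
\[
\widetilde f_k:=\sum_{j\le k}\1_{\{\mu<j,\ s_j\le\delta\lambda\}}\,\varepsilon_jd_j .
\]
Conditionally on the signs up to time $\mu<\infty$, this is a dyadic martingale with $s(\widetilde f)\le\delta\lambda$. On $\{f^*>3\lambda,\ s(f)\le\delta\lambda\}$ we have $\|f_\mu\|\le2\lambda$, and hence $\widetilde f^*>\lambda$. By the hypothesis and Doob's maximal inequality, the latter event has conditional probability at most $C\delta=1/18$. Thus
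\[
\Prob(f^*>3\lambda)\le\Prob(s(f)>\delta\lambda)+\frac1{18}\Prob(f^*>\lambda).
\]
Integrating against $2\lambda\,\dd\lambda$ gives $\frac1{18}\E[(f^*)^2]\le\delta^{-2}\,\E[s(f)^2]$.
\end{proof}

\end{document}
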